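# Stability thresholds of rotating pipe Poiseuille flow at high Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rotation rates at which Poiseuille flow in a rotating periodic pipe is linearly stable at high Reynolds number. Let $\nu$ be the viscosity, $L$ the period and $\Omega$ the angular velocity. The flow loses stability when $|\Omega|$ reaches the order $\sqrt{\nu/L}$. It remains unstable up to $|\Omega|\sim\frac{5^{5/4}}{12\sqrt3\,\pi}L\nu^{-1/2}$, and is stable at all faster rates. In an infinite pipe, we prove instability as soon as the axial and rotational Reynolds numbers both exceed an absolute constant.

## 1. Introduction

Poiseuille flow in a circular pipe is believed to be linearly stable at every Reynolds number, and rigid rotation is stable. Their superposition can be unstable. Pedley [Pe] showed by asymptotic analysis that rapid rotation of the pipe lowers the critical Reynolds number to about $82.9$. Mackrodt [Ma] found numerically that very slow rotation suffices: as $Re\to\infty$, the critical rotational Reynolds number tends to about $27$. Formal theories describe inviscid modes [MS] and viscous modes concentrated on the axis [SNB, LF], including their neutral curves [FL].

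Much less has been proved. The energy method does not see the rotation, and it stops at $Re\approx81.5$ [JC]. Albritton and Ożański [AO] constructed unstable ring modes of inviscid vortex columns. For a periodic pipe at rest, Chen, Wei and Zhang [CWZ] proved linear stability at high Reynolds number. In their setting the very long waves of Pedley and Mackrodt are absent, and the following question has, to our knowledge, remained open.

*For a pipe of given period at high Reynolds number, which rotation rates make Poiseuille flow unstable?*

Consider the pipe $\{r<1\}\times\mathbb T_L$, whose wall rotates with angular velocity $\Omega$. The field $\Omega re_\theta+Ve_z$, with $V=1-r^2$, is a steady solution of the Navier–Stokes equations with viscosity $\nu=Re^{-1}$. In the frame of the wall, the linearized eigenvalue problem is
$$
su-\nu\Delta u+V\partial_zu-2ru_re_z+2\Omega e_z\times u+\nabla P=0,\qquad \nabla\cdot u=0,\qquad u|_{r=1}=0. \tag{1.1}
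$$
The spectrum is discrete. We call the flow *stable* if all eigenvalues have $\operatorname{Re}s<0$, and *unstable* if one has $\operatorname{Re}s>0$. Put
$$
K_*=\max_{0\le x\le1}2x^{5/2}(1-x)^{1/2}=\frac{25\sqrt5}{108},\qquad \Omega_*=\frac{L}{2\pi}\sqrt{\frac{K_*}{\nu}} .
$$

**Theorem 1.1.** *There are absolute constants $c_1,C_1>0$ with the following property. For every $L\ge1$ and $\delta\in(0,1)$ there is $\nu_0>0$ such that, for $0<\nu\le\nu_0$, the flow is*

1. *stable if $|\Omega|\le c_1\sqrt{\nu/L}$;*
2. *unstable if $C_1\sqrt{\nu/L}\le|\Omega|\le(1-\delta)\Omega_*$;*
3. *stable if $|\Omega|\ge(1+\delta)\Omega_*$.*

**Theorem 1.2.** *There are absolute constants $\nu_1,C_*>0$ such that, if $0<\nu\le\nu_1$ and $|\Omega|\ge C_*\nu$, then (1.1) in the infinite pipe has a solution proportional to $e^{i(n\theta+lz)}$, with $l>0$ and $\operatorname{Re}s>0$.*

Statement (1) holds whenever $\nu L$ is below an absolute constant. It therefore extends the spectral stability of [CWZ] to rotation rates of the largest possible order. Theorem 1.2 confirms the picture of Pedley and Mackrodt. We determine the upper threshold asymptotically, but the lower one only up to a constant factor. We make no stability claim for the infinite pipe, where the case $\Omega=0$ is already open.

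We use the following notation.

- $C,c$ are positive constants, and a prime denotes $\partial_r$.
- $\langle f,g\rangle=\int_0^1f\bar g\,r\,dr$, with norm $\|\cdot\|$.
- For a mode $e^{i(n\theta+lz)}$, we put $\kappa^2=n^2+l^2r^2$, $b=2ln/\kappa^2$ and $\|f\|_1^2=\|f'\|^2+\|\kappa f/r\|^2$.
- $\widehat\Delta=\partial_r^2+r^{-1}\partial_r-\kappa^2r^{-2}$ and $\Delta_1=\widehat\Delta-2l^2r\kappa^{-2}\partial_r$. The formal adjoint of $\Delta_1$ is $\Delta_1^*=\kappa^{-2}\Delta_1\kappa^2$.
- $(f,g)=\langle f,\kappa^{-2}g\rangle$, with norm $|\cdot|_\kappa$. Also $E(f,g)=(f',g')+\langle f/r,g/r\rangle$ and $E(f)=E(f,f)$, so that $-(\Delta_1f,g)=E(f,g)$ if $g(1)=0$.

Symbols introduced in one of Sections 4–7 are local to that section.

## 2. The linearized system in pressure-free form

It suffices to study smooth solutions of (1.1) proportional to $e^{i(n\theta+lz)}$. By reflection and complex conjugation, we may assume $\Omega\le0$ and $l\ge0$. The energy identity gives
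$$
\operatorname{Re}s\,\|u\|^2+\nu\|\nabla u\|^2=2\operatorname{Re}\langle ru_r,u_z\rangle\le\|u\|^2. \tag{2.1}
$$
If $l=0$, the Coriolis force is a gradient. The horizontal velocity then solves the Stokes eigenvalue problem, and if it vanishes, $u_z$ is a Dirichlet eigenfunction. Hence $\operatorname{Re}s<0$.

From now on $l>0$, and we write
$$
D=s+ilV,\qquad p=-\Omega l\ge0,\qquad N=n-p .
$$
Following [CWZ], we use $W=ru_r$, $U=r(\Delta u)_r$ and $W_1=\Delta_1W$. We add the radial vorticity $\eta=r(\operatorname{curl}u)_r=inu_z-ilru_\theta$, as in [BD]. Incompressibility gives
$$
u_r=\frac Wr,\qquad u_\theta=\frac{i(nW'+lr\eta)}{\kappa^2},\qquad u_z=\frac{i(lrW'-n\eta)}{\kappa^2}. \tag{2.2}
$$
Since $U=\widehat\Delta W+2ilu_z$, we get $U=W_1+b\eta$. The pair $(W,\eta)$ associated with $\operatorname{curl}u$ is $(\eta,-U)$. Therefore
$$
|u|^2=\frac{|W|^2}{r^2}+\frac{|W'|^2+|\eta|^2}{\kappa^2},\qquad |\operatorname{curl}u|^2=\frac{|\eta|^2}{r^2}+\frac{|\eta'|^2+|U|^2}{\kappa^2}. \tag{2.3}
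$$

**Lemma 2.1.** *A mode of (1.1) satisfies*
$$
\begin{cases}
DW_1+2iNbW-2ip\eta=\nu\Delta_1U,\\
D\eta-2iNW=\nu(\Delta_1\eta-bU),\\
W=W'=\eta=0\quad\text{at }r=1.
\end{cases}\tag{2.4}
$$
*Conversely, let $n\ge1$. A nonzero solution of (2.4) with $We^{in\theta}$ and $\eta e^{in\theta}$ smooth on the disc defines, through (2.2), a mode of (1.1).*

*Proof.* For a vector field $F$ in the given Fourier mode, put
$$
\chi=ir(nF_\theta+lrF_z),\qquad \mathcal SF=-\frac{\kappa^2}{r}\big((\chi/\kappa^2)'+F_r\big),\qquad \eta[F]=inF_z-ilrF_\theta .
$$
Both $\mathcal SF$ and $\eta[F]$ vanish if and only if $F$ is a gradient, with potential $-\chi/\kappa^2$. If $\nabla\cdot F=0$, then $\mathcal SF=\Delta_1(rF_r)$. Thus $\mathcal S\Delta u=\Delta_1U$. Applying the identity $U=W_1+b\eta$ to $\operatorname{curl}u$ gives $\eta[\Delta u]=\Delta_1\eta-bU$.

For $F=Du-2We_z+2\Omega e_z\times u$, we have $\eta[F]=D\eta-2iNW$ and $\chi=-rDW'+2i(n\Omega-lr^2)W$. By (2.2), the terms containing $W'$ in $\mathcal SF-DW_1$ cancel, and $\mathcal SF=DW_1+2iNbW-2ip\eta$. This proves (2.4).

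For the converse, (2.2) shows that $u_r\pm iu_\theta$ and $u_z$ are $r^{n\pm1}$ and $r^n$, respectively, times smooth functions of $r^2$. So $u$ is smooth, and the computation can be reversed. ∎

We need two other forms of (2.4). Let $n\ne0$. Add $b$ times the second equation to the first, and use $\Delta_1+\Delta_1^*=2\widehat\Delta+b^2$. This gives the system of [CWZ],
$$
\begin{cases}
DU-\nu(2\widehat\Delta U-\Delta_1^*W_1)=F_1,\\
DW_1+2inbW-\nu\Delta_1U=F_2,
\end{cases}\tag{2.5}
$$
with the force $F=2ip(\eta,\ \eta+bW)$.

If $p,N>0$, the substitution $\eta=i\sqrt{N/p}\,\vartheta$ makes the main coupling symmetric:
$$
\begin{cases}
-DW_1-2iNbW-2\sqrt{pN}\,\vartheta+\nu\Delta_1\big(W_1+i\sqrt{N/p}\,b\vartheta\big)=0,\\
D\vartheta-2\sqrt{pN}\,W-\nu\Delta_1\vartheta+\nu b^2\vartheta-i\nu\sqrt{p/N}\,bW_1=0.
\end{cases}\tag{2.6}
$$

## 3. Main ideas and outline of the proof

**Stability under slow rotation.** We treat the Coriolis term as a force in (2.5). The estimates of [CWZ] control $b\eta=U-W_1$, which is not enough when $n$ or $l$ is large. The new point is to pair $\eta$ with $W$ in the second equation of (2.4). The factor lost in recovering $\eta$ from $b\eta$ is exactly the factor gained in recovering $W$ from $W_1$. This yields the sharp order $\sqrt{\nu l}$, uniformly in the wave numbers.

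**Instability near the axis.** For slow rotation, (2.6) has growing modes with $n=1$. They belong to the family predicted formally in [SNB, LF, FL], and we need them in the regime $\Omega\to0$. We rotate $r$ through the angle $\pi/3$ near the axis, in the spirit of complex scaling [AC]. A Fourier transform then reduces the problem to a complex harmonic oscillator.

**Instability near the wall.** For faster rotation we take $n$ large. The local growth rate at the wall is $2\sqrt{pN}/n-\nu n^2$. It can be made positive exactly when $\nu p^2<K_*$. The limit operator is a complex Airy operator.

**Stability under fast rotation.** A weighted energy identity excludes $n\ge p/2$ when $\nu p^2>K_*$. The other modes are excluded by a wave-action weight [BG] and a quantitative Taylor–Proudman argument.

## 4. Linear stability under slow rotation

**Proposition 4.1.** *There are absolute constants $c_0,c_1>0$ such that the flow is stable if $L\ge1$, $\nu L\le c_0$ and $|\Omega|\le c_1\sqrt{\nu/L}$.*

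Suppose that a mode has $\operatorname{Re}s\ge0$ and $l\ge2\pi/L$. By (2.1), $\nu l^2\le1$. Hence $\nu l\le1$ and $p\le c_1\le1$. Also $\nu/l$ is small. Write $\lambda=1+s/(il)$, so that $D=il(\lambda-r^2)$, and put
$$
k=(n^2+l^2)^{1/2},\qquad A=|s/\nu|^{1/2}+(l/\nu)^{1/3}+l+|n|,\qquad R=(\nu|n|l)^{1/2}+(\nu|\lambda|l^2)^{1/3}.
$$
When $n=0$, we replace $n$ by $1$ in these three definitions. We have
$$
A\ge k,\qquad AR\ge cl,\qquad (A/k)^{1/2}\le C(\nu l)^{-3/4}R. \tag{4.1}
$$
The second inequality follows by separating the cases $|\lambda|\ge\frac12$ and $|\lambda|<\frac12$. The third follows from $A/k\le C(1+|\lambda|)^{1/2}(\nu l)^{-1/2}$ and $R\ge c(\nu l)^{1/2}(1+|\lambda|)^{1/3}$.

### 4.1. Estimates for the pipe at rest

We quote the following results of [CWZ]. They hold with absolute constants when $\operatorname{Re}s\ge0$ and $\nu\le c\min(l,1)$. In (a)–(c), $n\neq0$.

**(a)** (Proposition 4.2.) A solution of (2.5) with $W=W_1=U=0$ at $r=1$ satisfies $R\|(U,W_1)\|\le C\|F\|$.

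**(b)** (Proposition 6.1.) A solution of (2.5) with $F=0$, $W(1)=0$ and $W_1(1)=U(1)=1$ satisfies $|W'(1)|\ge c/A$.

**(c)** (Proposition 5.2 and Lemma 6.1.) Let $DU_a=\nu\Delta_1U_a$, $U_a(1)=1$, $\Delta_1W_a=U_a$ and $W_a(1)=0$. Then
$$
\|U_a\|+k^4\|U_a/\kappa^4\|\le CA^{-1/2},\qquad \|W_a/\kappa^2\|\le Ck^{-5/2}A^{-2}.
$$

**(d)** (Propositions 7.1 and 7.2.) Let $\Delta_{(1)}=\partial_r^2+r^{-1}\partial_r-r^{-2}-l^2$, and take $n=1$ in $A$ and $R$. If $(D-\nu\Delta_{(1)})f=F$ and $f(1)=0$, then
$$R\|f\|+\nu^{1/6}l^{5/6}\|rf\|_{L^1(r\,dr)}\le C\|F\|.$$
If $(D-\nu\Delta_{(1)})f_b=0$, $f_b(1)=1$, $\Delta_{(1)}w_b=f_b$ and $w_b(1)=0$, then $|w_b'(1)|\ge c/A$.

These are Dirichlet problems on the disc whose principal part is an invertible constant matrix times the Laplacian. Uniqueness follows from (a), (d) and Lemma 9.2. So they are solvable by the Fredholm alternative.

We need a weighted version of (a). Put
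$$
r_*^2=|\operatorname{Re}\lambda|+(\nu/l)^{1/2},\qquad R_*=(\nu l^2r_*^2)^{1/3}. \tag{4.2}
$$
Then $\sqrt{\nu l}\le R_*\le\min(R,\,lr_*^2)$.

**Lemma 4.2.** *Under the assumptions of (a), $\|(rU,rW_1)\|\le Cr_*R_*^{-1}\|F\|$.*

*Proof.* Let $Y=\|(U,W_1)\|$, $Z=l\|(rU,rW_1)\|^2$ and $I=l|\operatorname{Re}\lambda|Y^2+\|F\|Y$. Pair the equations of (2.5) with $U$ and $W_1$, respectively, and add. Since $\langle2inbW,W_1\rangle=-4in^2lE(W)$, the real and imaginary parts give
$$
\operatorname{Re}s\,Y^2+2\nu\|U\|_1^2\le I,\qquad Z\le I+C\nu\|U\|_1\|W_1\|_1 .
$$
Pairing the first equation with $W_1$ and using Lemma 9.1 gives $\nu\|W_1\|_1^2\le C(Z+I)$. Thus $Z\le CI$ by Young's inequality. By (a), $I\le Clr_*^2R_*^{-2}\|F\|^2$. ∎

### 4.2. Proof of Proposition 4.1 when $n\ne0$

**Step 1. The boundary value.** Let $m=U(1)=W_1(1)$. Write the mode as the solution $W^0$ of the problem in (a), plus $m$ times the solution in (b). Since $W'(1)=0$, Lemma 9.1 gives
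$$
|m|\le CA|(W^0)'(1)|\le CAk^{-1/2}R^{-1}\|F\|. \tag{4.3}
$$

**Step 2. Removal of the boundary layer.** The pair $(W^e,U^e)=(W,U)-m(W_a,U_a)$ solves the problem in (a) with force $F-m(\nu b^2U_a,\,2inbW_a)$. By (c), (4.1) and (4.3),
$$
|m|\,\nu\|b^2U_a\|\le C(\nu l)^{1/4}\|F\|,\qquad |m|\,\|nbW_a\|\le Cl(AR)^{-1}\|F\| .
$$
So the new force is bounded by $C\|F\|$, and (a) and Lemma 4.2 apply to $(W^e,U^e)$. Moreover $b\eta=U^e-W_1^e$ and $|m|\|W_a\|\le C(kAR)^{-1}\|F\|$. Using Lemma 9.1 and (4.1), we obtain
$$
k^2\|W\|+\|b\eta\|\le C(\nu l)^{-1/2}\|F\|,\qquad \|U\|\le C(\nu l)^{-3/4}\|F\|,\qquad |nm|\,\|W_a\|\le Cl^{-1}\|F\|. \tag{4.4}
$$

**Step 3. The radial vorticity.** Apply Lemma 9.2 to the second equation of (2.4). Since $|N|\le2|n|$,
$$
R_*\|\eta\|^2\le C\int_0^1\big(|nW^e|+|nmW_a|+\nu|bU|\big)|\eta|\,r\,dr .
$$
For the first term, we use $n\eta=\kappa^2(U^e-W^e_1)/(2l)$ and Lemmas 9.1 and 4.2:
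$$
\int_0^1|nW^e||\eta|\,r\,dr\le\frac1{2l}\|\kappa^2W^e/r\|\,\|r(U^e-W_1^e)\|\le\frac{Cr_*^2}{lR_*^2}\|F\|^2 .
$$
By (4.4), the other two terms are at most $Cl^{-1}\|F\|\|\eta\|$ and $C\nu(\nu l)^{-5/4}\|F\|^2$. Since $R_*^3=\nu l^2r_*^2$ and $R_*^2\ge\nu l$, we conclude that
$$
p^2\|\eta\|^2\le C\Omega^2\big((\nu l)^{-1}+\nu^{-1}(\nu l)^{1/4}\big)\|F\|^2\le Cc_1^2\|F\|^2 .
$$
Also $p\|bW\|\le2|\Omega|l^2\|W\|\le Cc_1\|F\|$. Therefore $\|F\|\le Cc_1\|F\|$. For small $c_1$ this forces $F=0$, and (4.4) gives $u=0$.

### 4.3. Proof of Proposition 4.1 when $n=0$

Here $|W|\le l\|u_z\|$ by incompressibility, and $|\Omega|\le l$. Pairing (1.1) with $u$ gives $|s|\le Cl$, so $A\le C(l/\nu)^{1/2}$. With $W=rw$, $\eta=rv$ and $f=\Delta_{(1)}w$, system (2.4) becomes
$$
(D-\nu\Delta_{(1)})f=2ipv,\qquad (D-\nu\Delta_{(1)})v=-2ipw .
$$

We first show that $\|f_b\|\le CA^{-1/2}$. Let $\sigma=(\nu l^2)^{1/3}$ if $|s|\le(\nu l^2)^{1/3}$, and $\sigma=0$ otherwise. Then $\sigma\le CR$. Define $\mu$ by $\nu\mu^2=s+\nu k^2+\sigma$ and $\operatorname{Re}\mu>0$. Both $|\mu|$ and $\operatorname{Re}\mu$ are comparable to $A$, which is large. We compute
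$$
(D-\nu\Delta_{(1)})r^\mu=\big(ilV-\sigma-\nu(\mu^2-1)Vr^{-2}\big)r^\mu .
$$
Its norm is at most $C(l/A+\sigma)A^{-1/2}\le CRA^{-1/2}$. Applying (d) to $f_b-r^\mu$ proves the claim.

Now write $f=f_0+mf_b$ with $f_0(1)=0$, and let $\Delta_{(1)}w_0=f_0$, $w_0(1)=0$. Then $w_0'(1)=\langle f_0,I_1(lr)/I_1(l)\rangle$, and this ratio of Bessel functions lies in $[0,r]$. Hence (d) gives $|m|\le CA\nu^{-1/6}l^{-5/6}p\|v\|$, and
$$
l^2\|w\|\le\|f\|\le C\big((\nu l)^{-1/2}+\nu^{-5/12}l^{-7/12}\big)p\|v\|\le C(\nu l)^{-1/2}p\|v\| .
$$
Applying (d) to $v$ gives $\|v\|\le C\Omega^2(\nu l)^{-1}\|v\|$. So $v=w=0$ if $c_1$ is small. This completes the proof of Proposition 4.1. ∎

## 5. Unstable modes near the axis

**Proposition 5.1.** *There are absolute constants $c_2,C_2>0$ such that, if $0<l\le2\pi$ and $C_2\sqrt{\nu l}\le|\Omega|\le c_2l$, then (1.1) has a mode with $n=1$ and $\operatorname{Re}s>0$.*

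It suffices to show that every sequence of parameters with $|\Omega|/l\to0$ and $|\Omega|/\sqrt{\nu l}\to\infty$ contains an unstable one. We may assume that $l$ converges. Take $n=1$, and put
$$
\epsilon=\frac\nu l,\qquad a=\frac{2\sqrt{pN}}l,\qquad h=\frac{\sqrt\epsilon}{a^2},\qquad T=(4h)^{-1/6},\qquad \alpha=e^{i\pi/3},\qquad \beta=e^{-i\pi/6}.
$$
Then $p,\epsilon,a,h\to0$ and $T\to\infty$. We look for
$$
s=-il+l\alpha\sigma,\qquad \sigma=\sqrt\epsilon\,(3T^2+\zeta), \tag{5.1}
$$
with $\zeta$ in a fixed disc. Such an $s$ eventually has positive real part. Note that $\sigma=o(1)$ and $h\sigma=o(\sqrt\epsilon)$. All estimates below are uniform in $\zeta$.

### 5.1. The system on a complex contour

Let $r(\rho)=\rho e^{i\phi(\rho)}$ for $0\le\rho\le1$. Here $\phi$ is smooth and nonincreasing, $\phi=\pi/3$ on some interval $[0,\rho_1]$, $\phi=0$ on $[\frac1{20},1]$, and $|\rho\phi_\rho|\le\frac1{10}$. Apart from the singularity at $r=0$, the coefficients of (2.6) are holomorphic in $|r|<\frac1{10}$.

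Put $W=\kappa w$, $\vartheta=\kappa v/\alpha$, $d_0=-ir^2/\alpha$, $d=\sigma+d_0$ and
$$
\Lambda=\alpha^2\kappa^{-1}\Delta_1\kappa=\alpha^2\big(\partial_r^2+r^{-1}\partial_r-r^{-2}-l^2+2l^2\kappa^{-2}-3l^4r^2\kappa^{-4}\big).
$$
Since $\alpha^3=-1$, system (2.6) becomes
$$
\begin{cases}
-(d+\epsilon\Lambda)\Lambda w+4\beta N\kappa^{-2}w-av+\epsilon a^{-1}\Lambda(q_1v)=0,\\
(d+\epsilon\Lambda)v-aw+\epsilon q_2v+\epsilon aq_3\Lambda w=0.
\end{cases}\tag{5.2}
$$
Each $q_j$ is a uniformly bounded constant times $\kappa^{-2}$ or $\kappa^{-4}$.

We identify a function $f(\rho)$ with $f(\rho)e^{i\theta}$ on the unit disc. In this section, $\nabla$, $\Delta$, integrals and $L^2$ norms refer to the disc or the plane. On the contour,
$$
\Lambda=e\Delta+p_1\partial_\rho+p_0,\qquad e=\alpha^2/r_\rho^2,
$$
with uniformly smooth coefficients. For $\rho\le\rho_1$ we have $e=1$, $p_1=0$ and $d_0=\beta\rho^2$.

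Let $X$ be the space of such pairs $x=(w,v)\in H^2_0\times H^1_0$. Write $x^{(1)}=(\nabla w,v)$ and $x^{(2)}=(\Delta w,\nabla v)$, and use the norm
$$
\mathcal N(x)^2=\int(\rho^2+\sqrt\epsilon)|x^{(1)}|^2+\epsilon(\rho^2+h)|x^{(2)}|^2 .
$$
We have
$$
|w|\le\rho|\nabla w|,\qquad \|x^{(1)}\|\le\epsilon^{-1/4}\mathcal N(x),\qquad \|x^{(2)}\|\le a\epsilon^{-3/4}\mathcal N(x). \tag{5.3}
$$
Multiplication by a fixed smooth radial function is uniformly bounded in this norm.

Divide the first equation of (5.2) by $e$, pair the two equations with $\tilde x=(\tilde w,\tilde v)$, and add. This defines a form $\mathfrak b(x,\tilde x)$ on $X$, which is affine in $\zeta$.

*A nonzero element of its kernel yields a mode of (1.1).* Indeed, near $\rho=0$ the triple $(w,\Lambda w,v)$ solves a system with principal part $\Delta$ and analytic coefficients. So $w$ and $v$ are odd holomorphic functions of $r$ near $0$. As solutions of a linear ODE, they continue to $|r|<\frac1{10}$, and they agree there with the given solution on the contour. Their restriction to the real axis extends to $[0,1]$ and satisfies the boundary conditions. Lemma 2.1 now applies.

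### 5.2. The energy estimate

**Lemma 5.2.** *It holds that*
$$
\mathfrak b(x,\tilde x)=\int\Big[d\,x^{(1)}\!\cdot\overline{\tilde x^{(1)}}-\epsilon e\,x^{(2)}\!\cdot\overline{\tilde x^{(2)}}-a\big(e^{-1}v\bar{\tilde w}+w\bar{\tilde v}\big)+\beta(2\rho w_\rho+4w)\bar{\tilde w}\Big]+\mathfrak r, \tag{5.4}
$$
*where*
$$
|\mathfrak r|\le C\mathcal N(x)\|\rho\tilde w\|+C\epsilon a^{-1}\|v\|\|\Delta\tilde w\|+o(1)\mathcal N(x)\mathcal N(\tilde x).
$$
*Moreover, there is a uniformly smooth, nonvanishing radial function $\mu$ such that*
$$
\mathcal N(x)^2\le C\operatorname{Re}\mathfrak b(x,\bar\mu x)+C\sqrt\epsilon\|x^{(1)}\|^2+C\|\rho w\|^2. \tag{5.5}
$$

*Proof.* Integrate by parts. The inviscid terms omitted from (5.4) are bounded pointwise by $C(\rho^2+|\sigma|+p)\rho|\nabla w||\tilde w|$.

Consider next the lower-order terms coming from $\epsilon\Lambda^2w$, $\epsilon\Lambda v$ and $\epsilon q_2v$. They are bounded by $C\epsilon(|x^{(2)}|+|x^{(1)}|)\rho|\tilde x^{(1)}|$, the same expression with $x$ and $\tilde x$ exchanged, and $C\epsilon|v||\tilde v|$. By (5.3), they contribute $o(1)\mathcal N(x)\mathcal N(\tilde x)$. The $q_3$ term is $O(a^2)\mathcal N(x)\mathcal N(\tilde x)$. In the $q_1$ term, we move $\Lambda$ onto the test function and use $\epsilon^{3/4}/a\to0$. This proves (5.4).

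The ratio $d_0/(-e)=-ir^2r_\rho^2$ has argument in $[-\frac\pi2-\frac15,\frac{5\pi}6]$. So for each $\rho>0$, the numbers $\mu_0$ with $\operatorname{Re}(\mu_0d_0)>0$ and $\operatorname{Re}(-\mu_0e)>0$ form a nonempty open convex cone. For small $\rho$ this cone contains $i-\rho^2$. A partition of unity gives a smooth function $\mu_0$, equal to $i-\rho^2$ near $0$, with
$$
\operatorname{Re}(\mu_0d_0)\ge c\rho^2,\qquad \operatorname{Re}(-\mu_0e)\ge c\rho^2 .
$$
Take $\mu=\mu_0-h$. Then
$$
\operatorname{Re}(-\mu e)\ge c(\rho^2+h),\qquad |\operatorname{Re}(\mu d-\mu_0d_0)|\le o(1)\rho^2+C\sqrt\epsilon,\qquad |\mu/e+\bar\mu|\le C(\rho^2+h).
$$
By the last bound, the coupling term in (5.4) has real part $O(a+h^{1/2})\mathcal N(x)^2$. Furthermore,
$$
\operatorname{Re}\mu_0\big[d_0|\nabla w|^2+\beta(2\rho w_\rho+4w)\bar w\big]\ge c\rho^2|\nabla w|^2-C\rho^2|w|^2 .
$$
Away from $0$ this is Young's inequality. Near $0$ it holds because $\mu_0\beta\to e^{i\pi/3}$ and the form $\frac12\rho^2|w_\rho|^2-2\rho|w_\rho||w|+\frac52|w|^2$ is positive definite.

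The terms in which $\mu$ is differentiated obey the bound for $\mathfrak r$. Finally, $\epsilon a^{-1}\|v\|\|\Delta(\bar\mu w)\|\le C\epsilon^{1/4}\|v\|\mathcal N(x)$. Young's inequality gives (5.5). ∎

For fixed parameters, the last two terms of (5.5) are compact. So $\mathfrak b$ is Fredholm of index zero.

### 5.3. Reduction to an oscillator

Fix a radial cutoff $\chi$, supported in $\rho<\rho_1$ and equal to $1$ near $0$. For a pair $(w,v)$ on the plane, use the unitary Fourier transform to define
$$
f_\pm=\frac{\hat v\pm|\xi|\hat w}{\sqrt2}=F_\pm(|\xi|)e^{i\arg\xi}.
$$
Its *profiles* are $\varphi_\pm(t)=\epsilon^{1/8}\sqrt{2\pi|\xi|}\,F_\pm(|\xi|)$, where $|\xi|=\epsilon^{-1/4}(t+T)$. We extend them by zero to $t\le-T$. Plancherel's theorem gives
$$
\sqrt\epsilon\|x^{(1)}\|^2=\sum_\pm\|\varphi_\pm\|^2,\qquad \|\rho x^{(1)}\|^2-\|w\|^2=\sum_\pm\|\nabla f_\pm\|^2=\sum_\pm\int|\varphi_\pm'|^2+\frac{3|\varphi_\pm|^2}{4(t+T)^2}. \tag{5.6}
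$$
Since $|f_\pm|\le|\xi||\nabla f_\pm|$, it also shows that $\mathcal N(x)^2$ is uniformly equivalent to
$$
\sum_\pm\int(1+\epsilon|\xi|^2)|\nabla f_\pm|^2+(\sqrt\epsilon+\epsilon h|\xi|^2)|f_\pm|^2 .
$$
As $h\ge\sqrt\epsilon$, multiplying a profile by a bounded Lipschitz function of $t$ is uniformly bounded for $\mathcal N$.

**Lemma 5.3.** *Let $x\in X$, and let $\varphi_\pm$ be the profiles of $\chi x$. Let $\tilde x$ be a pair on the plane, with profiles $\psi_\pm$. Then*
$$
\mathfrak b(x,\chi\tilde x)=\sum_\pm\int\Big[(\zeta+Q_\pm)\varphi_\pm\bar\psi_\pm+\beta\varphi_\pm'\bar\psi_\pm'+\frac{3\beta\,\varphi_\pm\bar\psi_\pm}{4(t+T)^2}\Big]dt+\mathfrak e, \tag{5.7}
$$
*where*
$$
Q_+=-t^2\,\frac{t+3T}{t+T},\qquad Q_-=(T-t)\frac{(t+2T)^2}{t+T},
$$
$$
|\mathfrak e|\le C\mathcal N(x)\big(\|\tilde w\|+\epsilon^{3/4}a^{-1}\|\Delta\tilde w\|+o(1)\mathcal N(\tilde x)\big).
$$
*In particular, $|\mathfrak e|\le C\mathcal N(x)\mathcal N(\tilde x)$.*

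*Proof.* In (5.4), move $\chi$ from $\tilde x$ to $x$. The viscous commutators are $o(1)\mathcal N(x)\mathcal N(\tilde x)$. The inviscid commutator is $\int d\,\nabla\chi\cdot(\bar{\tilde w}\nabla w-w\nabla\bar{\tilde w})$, which is $O(\mathcal N(x)\|\tilde w\|)$ after one integration by parts. The last integrand of (5.4) has the same bound, and $\mathfrak r$ is admissible by (5.3).

By Plancherel's theorem, the remaining terms equal
$$
\sum_\pm\int\Big[\big(\sigma-\epsilon|\xi|^2\mp a|\xi|^{-1}\big)f_\pm\bar{\tilde f}_\pm+\beta\nabla f_\pm\cdot\nabla\bar{\tilde f}_\pm\Big]+\beta\int\chi w\bar{\tilde w}.
$$
Since $a=2\epsilon^{1/4}T^3$, the potential is $\sqrt\epsilon(\zeta+Q_\pm)$. ∎

### 5.4. Proof of Proposition 5.1

We apply Lemma 9.3 with $\Pi x=\varphi_+$ and $\mathcal H=\beta\partial_t^2+3t^2$ on $L^2(\mathbb R)$. This is a complex harmonic oscillator [Da]. After multiplication by $e^{-5i\pi/12}$, it is given by a closed sectorial form on $\{\varphi\in H^1:t\varphi\in L^2\}$, with core $C_c^\infty$. It has compact resolvent. It has the eigenvalue $\zeta_0=\sqrt3e^{5i\pi/12}$, with eigenfunction $\exp(-\bar\zeta_0t^2/2)$.

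Suppose that $\mathcal N(x)\le C$, that $\zeta$ converges, and that $\mathfrak b(x,\cdot)-\langle g,\Pi\,\cdot\rangle\to0$ in $X^*$.

**Step 1. Concentration.** By (5.6), $\varphi_\pm$ are bounded in $H^1(\mathbb R)$. Take $(\psi_+,\psi_-)=(\varphi_+,0)$ in (5.7). This gives $\|t\varphi_+\|\le C$. So, along a subsequence, $\varphi_+\to\varphi$ strongly in $L^2$ and weakly in $H^1$.

Next take $\psi_+=0$ and $\psi_-=\max(-1,\min(1,T-t))\varphi_-$. Since $(t+2T)^2\ge4T(t+T)$, we obtain
$$
T\int\min\big(|t-T|,|t-T|^2\big)|\varphi_-|^2\le C .
$$
As $\varphi_-$ is bounded in $L^\infty$, it follows that $\varphi_-\to0$ in $L^2$.

**Step 2. The limit equation.** Take the profiles $(\psi,0)$, with $\psi\in C_c^\infty(\mathbb R)$ fixed. Then
$$
\mathcal N(\tilde x)\le C,\qquad \|\tilde w\|\le C/T,\qquad \epsilon^{3/4}a^{-1}\|\Delta\tilde w\|\le Ch^{1/2}T\to0 .
$$
Thus $\mathfrak e\to0$. Also $\Pi(\chi\tilde x)\to\psi$ in $L^2$, because $\epsilon^{1/4}\|((1-\chi^2)\tilde x)^{(1)}\|\le C\epsilon^{1/4}\mathcal N(\tilde x)$. Since $Q_+\to-3t^2$ locally uniformly, (5.7) gives $(\zeta-\mathcal H)\varphi=g$.

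**Step 3. The outer region.** Suppose that $g=\varphi=0$. Then $\sqrt\epsilon\|x^{(1)}\|^2\to0$ by Step 1 and (5.6). The functions $w$ are bounded in $L^2$, and in $H^1$ away from $0$. So, along a subsequence, $\rho w\to\rho w_*$ in $L^2$, where $w_*\in L^2$ and $w_*(1)=0$.

Test against $(\tilde w,0)$ with $\tilde w$ smooth and supported in $0<\rho<1$. In the limit, $W_*=\kappa w_*$ solves
$$r^2\Delta_1W_*=4\kappa^{-2}W_*$$
on the contour. The exponents of this equation at $r=0$ are $\pm\sqrt5$, and square integrability excludes $-\sqrt5$. Hence $W_*$ continues to a solution on $(0,1]$ with $W_*=O(r^{\sqrt5})$ and $W_*(1)=0$. This solution satisfies $E(W_*)+4|W_*/(r\kappa)|_\kappa^2=0$, so it vanishes. Now (5.5) gives $\mathcal N(x)\to0$.

By Lemma 9.3, $\mathfrak b$ eventually has a nonzero kernel for some $\zeta$ near $\zeta_0$. By (5.1), the corresponding mode grows. ∎

## 6. Unstable modes near the wall

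**Proposition 6.1.** *Let $q>1$ and $p_0,l_1>0$. If $\nu$ is sufficiently small, depending only on these numbers, and*
$$0<l\le l_1,\qquad p\ge p_0,\qquad \nu p^2\le K_*/q,$$
*then (1.1) has a mode with axial wave number $l$ and $\operatorname{Re}s>0$.*

*Proof.* Again we consider a sequence, now with $\nu\to0$.

**Step 1. Choice of parameters.** The function $y\mapsto2\sqrt{p(y-p)}/(\nu y^3)$ equals $K_*/(\nu p^2)\ge q$ at $y=6p/5$, and it tends to $0$ at infinity. Choose $y\ge6p/5$ at which it equals $q$. Then $y\to\infty$. Put
$$
n=\lceil y\rceil,\qquad B=\nu n^2,\qquad G=2\sqrt{pN}/n .
$$
We have $N\ge n/6$, $G\le1$ and $G/B\to q$. Also $nB$ is comparable to $\sqrt{pn}$, so it tends to infinity. Define
$$
\varepsilon=\Big(\frac{l+B}{nB}\Big)^{1/3}\to0,\qquad \varrho=\frac1{n\varepsilon},\qquad \tau=\frac l{l+B}.
$$
Then $\varrho=(1-\tau)\varepsilon^2$ and $l/n\le B\varepsilon^3$. We may assume that $\tau$ converges. We look for
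$$
s=G-B+B\varepsilon^2\zeta
$$
with $\zeta$ in a fixed disc. Such an $s$ eventually has positive real part.

**Step 2. The form.** Let $x=(v,\vartheta)$ with $v=nW$. We take $x$ in the $n$-th angular mode of $H^2_0\times H^1_0$ on the disc. In this proof, inner products and norms use the measure $dm=n^2r\,dr/(\varrho\kappa^2)$. Put $K=-n^{-2}\Delta_1-1$ and
$$
\mathcal K_\omega(f,\tilde f)=\int\omega\Big[n^{-2}f'\bar{\tilde f}'+(r^{-2}-1+l^2n^{-2})f\bar{\tilde f}\Big]dm,\qquad \mathcal K=\mathcal K_1 .
$$
Thus $\mathcal K$ is the form of $K$, and $W_1=-n(1+K)v$. We use the norm
$$
\mathcal N(x)^2=\int(1+V/\varrho)(|v|^2+|\vartheta|^2)\,dm+\varepsilon^{-2}\big(\|v-\vartheta\|^2+\mathcal K(v,v)+\mathcal K(\vartheta,\vartheta)+\|Kv\|^2\big).
$$
Pair (2.6) with $(\tilde v/n,\tilde\vartheta)$ and divide by $B\varepsilon^2$. The result is
$$
\begin{aligned}
\mathfrak b(x,\tilde x)={}&\varepsilon^{-2}\Big[\tfrac GB\langle v-\vartheta,\tilde v-\tilde\vartheta\rangle+(\tfrac GB+1)\mathcal K(v,\tilde v)+\mathcal K(\vartheta,\tilde\vartheta)+\langle Kv,K\tilde v\rangle\Big]\\
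&+\int(\zeta+i\tau V/\varrho)(v\bar{\tilde v}+\vartheta\bar{\tilde\vartheta})\,dm+i\tau\varrho^{-1}\mathcal K_V(v,\tilde v)+O(\varepsilon)\mathcal N(x)\mathcal N(\tilde x).
\end{aligned}\tag{6.1}
$$
To check the error, note that it contains $\zeta\mathcal K(v,\tilde v)$, the term $n^{-2}\int D'v'\bar{\tilde v}\,dm$, and the terms involving $b$. Before division by $B\varepsilon^2$, the latter have the coefficients
$$
2Nb/n^2,\qquad \nu n\sqrt{N/p}\,b,\qquad \nu n\sqrt{p/N}\,b,\qquad \nu b^2 .
$$
Each is $O(l/n)$, because $b\le2l/n$, $\sqrt{N/p}\le2/G$ and $p/N\le5$. The term with $D'$ is $O(l/n)\mathcal N(x)\mathcal N(\tilde x)$ as well.

Since $\varepsilon^{-2}(r^{-2}-1)\ge(1-\tau)V/\varrho$, formula (6.1) gives
$$
\mathcal N(x)^2\le C\operatorname{Re}\big[(1-i)\mathfrak b(x,x)\big]+C\big(\|v\|^2+\|\vartheta\|^2\big). \tag{6.2}
$$
In particular, $\mathfrak b$ is Fredholm of index zero.

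**Step 3. The limit.** Let $t=(1-r)/\varrho$ and $\Pi x=n\kappa^{-1}\sqrt{r/2}\,(v+\vartheta)$, extended by zero to $t>1/\varrho$. Suppose that $\mathcal N(x)\le C$, that $\zeta$ converges, and that $\mathfrak b(x,\cdot)-\langle g,\Pi\,\cdot\rangle\to0$.

Then $\|v-\vartheta\|\to0$, the $t$-derivatives of $v$ and $\vartheta$ are locally bounded in $L^2$, and $\int t(|v|^2+|\vartheta|^2)\,dm\le C$. So, along a subsequence, both functions converge to $\varphi/\sqrt2$ locally in $L^2$ and weakly in $H^1$, with no loss of mass at infinity. The limit satisfies $\varphi\in H^1_0(0,\infty)$ and $t^{1/2}\varphi\in L^2$.

Take $\tilde v=\tilde\vartheta=\psi(t)/\sqrt2$ with $\psi\in C_c^\infty(0,\infty)$. Then $\|K\tilde v\|=O(\varepsilon^2)$. Hence the terms with $\langle Kv,K\tilde v\rangle$ and $\mathcal K_V$ in (6.1) tend to zero. We obtain $(\zeta-\mathcal H)\varphi=g$, where
$$
\mathcal H=\gamma\partial_t^2-\omega t,\qquad \gamma=\frac{q+2}2,\qquad \omega=2\gamma(1-\tau)+2i\tau,
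$$
with the Dirichlet condition at $0$. If $g=\varphi=0$, then (6.2) gives $\mathcal N(x)\to0$.

Since $\omega\neq0$ and $0\le\arg\omega\le\pi/2$, the operator $\mathcal H$ has compact resolvent. If $a_1$ is the first zero of the Airy function, then $\operatorname{Ai}((\omega/\gamma)^{1/3}t+a_1)$ is an eigenfunction. Lemma 9.3 therefore gives a nonzero kernel of $\mathfrak b$ for some bounded $\zeta$. Its elements are smooth by elliptic regularity, and Lemma 2.1 completes the proof. ∎

## 7. Linear stability under fast rotation

**Proposition 7.1.** *Fix $L\geq1$ and $\delta>0$. For sufficiently small $\nu$, the flow is stable whenever $|\Omega|\ge(1+\delta)\Omega_*$.*

In this section, constants may depend on $L$. Suppose that there is a sequence of modes with $\nu\to0$, $\operatorname{Re}s\ge0$, $l\ge2\pi/L$ and $\|u\|=1$. Then $\nu p^2\ge(1+\delta)^2K_*$. By (2.1),
$$
\operatorname{Re}s\le1,\qquad \nu\|\nabla u\|^2\le1,\qquad |n|\le C\nu^{-1/2}\le Cp .
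$$

Pair the equations of (2.4) with $-W$ and $\tau\eta$ in the product $(\cdot,\cdot)$, where $\tau>0$. Adding the real parts gives
$$
\begin{aligned}
&\operatorname{Re}s\,\big(E(W)+\tau|\eta|_\kappa^2\big)+\nu\big[|U|_\kappa^2+\tau E(\eta)+(\tau-1)\operatorname{Re}(U,b\eta)\big]\\
&\qquad=-2(p+\tau N)\operatorname{Im}(W,\eta)-\operatorname{Re}(D'W',W).
\end{aligned}\tag{7.1}
$$
Since $|b|\le1/r$, we have $|b\eta|_\kappa\le|n|^{-1}E(\eta)^{1/2}$ for $n\ne0$. For $n=0$, $b=0$.

We also need the following weighted identity.

**Lemma 7.2.** *There is $M\ge1$ with the following property. Let $\gamma=\operatorname{Im}D$, $\sigma\ge0$ and $m=(\gamma^2+\sigma^2)^{-1/2}$. If $m\le1/M$ on $[0,1]$, then*
$$
\nu\int m|\nabla u|^2\le4\sigma^2\int m^3|W||u_z| .
$$

*Proof.* Pair (1.1) with $mu$ and take the real part. The Coriolis term drops out. We have $m'=lrm_1$ with $m_1=2\gamma m^3$, and the axial equation gives $ilP=\nu\Delta u_z-Du_z+2W$. So the pressure contributes
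$$
\operatorname{Re}\int im_1(\nu\Delta u_z-Du_z)\overline W .
$$
Its part $\int\gamma m_1\operatorname{Re}(u_z\overline W)$ combines with the production term $-2\int m\operatorname{Re}(u_z\overline W)$ to give $-2\sigma^2\int m^3\operatorname{Re}(u_z\overline W)$.

The other error terms are bounded by
$$
\int\big(\operatorname{Re}s\,|m_1||u|^2+\nu|m'||u||\nabla u|+\nu|\nabla u||\nabla(m_1W)|\big).
$$
We have $|m_1|\le2m^2$, $|m_1'|\le Clm^3$ and $l|u|\le|\nabla u|$. So these terms are at most $CM^{-1}\int m(\operatorname{Re}s|u|^2+\nu|\nabla u|^2)$, and they can be absorbed. ∎

If $|\operatorname{Im}s|\ge l+M$, the lemma with $\sigma=0$ gives $u=0$. Hence $|D|\le Cl$. After passing to a subsequence, one of three cases holds.

**Case 1: $n\ge p/2$.** Then $n\to\infty$, $l/n\to0$, and we may assume $p/n\to x\in(0,2]$. Fix $\tau$. We have
$$
|W_1|_\kappa^2\ge n^2E(W)\ge n^4|W|_\kappa^2,\qquad E(\eta)\ge n^2|\eta|_\kappa^2 .
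$$
So the bracket in (7.1) is at least $(1-o(1))n^2\big(E(W)+\tau|\eta|_\kappa^2\big)$. The right side is at most
$$
\Big(\frac{|p+\tau N|}{n\sqrt\tau}+\frac{2l}n\Big)\big(E(W)+\tau|\eta|_\kappa^2\big).
$$
Thus $\limsup\nu n^2\le|x+\tau(1-x)|/\sqrt\tau$ for every $\tau>0$. The infimum of the right side is $2\sqrt{x(1-x)_+}$. Hence $\limsup\nu p^2\le K_*$, a contradiction.

**Case 2: $n\le p/2$ and $l\ge\nu^{-1/3}$.** Take $\sigma=M$ in Lemma 7.2, and put
$$Y=\|m^{1/2}\nabla u\|,\qquad w=|m^{3/2}W|_\kappa .$$
Since $\kappa|u_z|\le|\nabla u|$, the lemma gives $\nu Y\le Cw$.

Pair the second equation of (2.4) with $m^3W$. We have $|N|\ge p/2$, $m|D|\le C$ and $|m'|\le C\kappa m$. Using (2.3), we find
$$
pw^2\le C\|m^{1/2}u\|\,w+C\nu\int m|\nabla u||u|\le\frac Cl(Yw+\nu Y^2)\le\frac{Cw^2}{\nu l}.
$$
As $w\ne0$, this gives $\nu l^2|\Omega|\le C$. But $\nu l^2|\Omega|\ge c\nu^{-1/6}$, a contradiction.

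**Case 3: $n\le p/2$ and $l\le\nu^{-1/3}$.** Put $Y=\|\nabla u\|\ge c$ and $w=|W|_\kappa$. Choose $\tau=p/|N|\in[c,2]$ in (7.1), so that $p+\tau N=0$. Since $|\tau-1|=|n/N|$, the cross term in the bracket is $O(Y^2/p)$. By (2.3), we get $\nu Y^2\le Clw$.

Pairing the second equation of (2.4) with $W$ gives $pw^2\le Clw+C\nu Y\le Clw$. Hence $w\le C/|\Omega|$, and
$$
Y^2\le\frac{Cl}{\nu|\Omega|}\le C\nu^{-5/6}. \tag{7.2}
$$

Now cut $u$ off near the wall and mollify it, both at the scale $c/Y$. By Hardy's inequality, this gives a compactly supported field $\phi$ with
$$
\|u-\phi\|\le\tfrac12,\qquad \|\nabla\phi\|\le CY,\qquad \|\nabla^2\phi\|\le CY^2 .
$$
Test (1.1) against $\operatorname{curl}\phi$. Since $\operatorname{curl}(e_z\times u)=-ilu$, we obtain
$$
p\le2p|\langle u,\phi\rangle|\le C(lY+\nu Y^3)\le ClY .
$$
Thus $Y\ge c|\Omega|\ge c\nu^{-1/2}$, which contradicts (7.2). This proves Proposition 7.1. ∎

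## 8. Proof of the main results

*Proof of Theorem 1.1.* Statements (1) and (3) are Propositions 4.1 and 7.1. For (2), take $l=2\pi/L$ and $C_1=\sqrt{2\pi}\,C_2$. Proposition 5.1 covers the range $C_1\sqrt{\nu/L}\le|\Omega|\le c_2l$. Since $\nu(\Omega_*l)^2=K_*$, Proposition 6.1 with $p_0=c_2l^2$ and $q=(1-\delta)^{-2}$ covers $c_2l\le|\Omega|\le(1-\delta)\Omega_*$. ∎

*Proof of Theorem 1.2.* If $C_2^2c_2^{-1}\nu\le|\Omega|\le c_2$, apply Proposition 5.1 with $l=|\Omega|/c_2$. If $|\Omega|\ge c_2$, take $l=\min\big(1,(2|\Omega|\sqrt\nu)^{-1}\big)$. For small $\nu$, we then have $p\ge c_2$ and $\nu p^2\le\frac14<K_*/2$. Proposition 6.1 applies with $q=2$. ∎

## 9. Appendix

### 9.1. Elliptic inequalities

The first two estimates of the next lemma are essentially in [CWZ].

**Lemma 9.1.** *Let $n\neq0$, $k^2=n^2+l^2$ and $f(1)=0$. Then*
$$
\|f\|_1^2\le-2\operatorname{Re}\langle\Delta_1f,f\rangle,\qquad k^2\|f\|+k^{1/2}|f'(1)|\le C\|\Delta_1f\|,\qquad \|\kappa^2f/r\|\le3\|r\Delta_1f\| .
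$$

*Proof.* The first inequality follows from $2l^2r/\kappa^2\le l$. Since $k\|f\|\le\|f\|_1$, it implies $k^2\|f\|+k\|f'\|\le C\|\Delta_1f\|$. The bound on $f'(1)$ then follows from
$$
\operatorname{Re}\langle\Delta_1f,rf'\rangle=\tfrac12|f'(1)|^2+l^2\|f\|^2-2\|lrf'/\kappa\|^2 .
$$
Finally,
$$
-\operatorname{Re}\langle\Delta_1f,\kappa^2f\rangle=\|\kappa f'\|^2+\|\kappa^2f/r\|^2+4l^2\operatorname{Re}\langle rf',f\rangle\ge\tfrac{11}{27}\|\kappa^2f/r\|^2,
$$
because $4l^4r^4/\kappa^6\le16/27$. ∎

### 9.2. A bilinear resolvent estimate

The multiplier in the next proof is a standard device in resolvent estimates for shear flows; see [LWZ].

**Lemma 9.2.** *Let $n\ne0$, $\operatorname{Re}s\ge0$, $(D-\nu\Delta_1)f=g$ and $f(1)=0$. With $R_*$ as in (4.2),*
$$
R_*\|f\|^2\le CI,\qquad\text{where }I=\int_0^1|g||f|\,r\,dr .
$$

*Proof.* Pairing with $f$ gives $\nu\|f\|_1^2\le2I$. Put
$$
\lambda_r=\operatorname{Re}\lambda,\qquad \mu=R_*/l,\qquad S=\{|\lambda_r-r^2|\le\mu\},\qquad \chi=\max\Big(-1,\min\Big(1,\frac{\lambda_r-r^2}{\mu}\Big)\Big).
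$$
On $S$ we have $r^2\le2r_*^2$, so $\nu|\chi'|^2\le8R_*$. The imaginary part of the pairing with $\chi f$ gives
$$
R_*\int_{S^c}|f|^2r\,dr\le CI+C(IR_*)^{1/2}\|f\| .
$$

If $|\lambda_r|\le8\sqrt{\nu/l}$, then $R_*r_*^2\le C\nu$. Therefore $R_*\int_S|f|^2r\,dr\le C\nu\|f/r\|^2\le CI$.

Otherwise $\mu\le|\lambda_r|/2$, so $r\ge r_*/2$ on $S$. Since $r|f|^2\le3\|f\|\|f\|_1$ and $\int_Sr\,dr\le\mu$,
$$
R_*\int_S|f|^2r\,dr\le C\frac{R_*\mu}{r_*}\|f\|\|f\|_1=C\sqrt{\nu R_*}\,\|f\|\|f\|_1\le C(IR_*)^{1/2}\|f\| .
$$
Young's inequality completes the proof. ∎

### 9.3. Persistence of eigenvalues

The following is a version of the classical maximum principle argument for spectral approximation.

**Lemma 9.3.** *Let $\mathcal H$ be an operator with compact resolvent on a Hilbert space $H$. Let $\mathbb D$ be a closed disc centred at an eigenvalue $\zeta_0$, with no eigenvalue on its boundary. Let $X_j$ be Hilbert spaces, and let $\Pi_j:X_j\to H$ be uniformly bounded. Let $\mathfrak b_j(\zeta):X_j\to X_j^*$ be Fredholm of index zero and holomorphic in $\zeta$.*

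*Assume the following along every subsequence. If $\zeta_j\to\zeta$ in $\mathbb D$, $g\in H$, $x_j$ is bounded and $\mathfrak b_j(\zeta_j)x_j-\langle g,\Pi_j\cdot\rangle\to0$, then there is $\varphi$ with $(\zeta-\mathcal H)\varphi=g$. Moreover, if $g=\varphi=0$, then $x_j\to0$ along a further subsequence.*

*Then, for all large $j$, $\mathfrak b_j(\zeta)$ has a nonzero kernel for some $\zeta\in\mathbb D$.*

*Proof.* For large $j$, the operators $\mathfrak b_j(\zeta)$ are uniformly bounded below on $\partial\mathbb D$. Otherwise there would be unit vectors $x_j$ satisfying the hypothesis with $g=0$ and $\zeta\in\partial\mathbb D$. Then $\varphi=0$, so a subsequence of $x_j$ would tend to zero.

Suppose that the conclusion fails along a subsequence. Then $\mathfrak b_j^{-1}$ is holomorphic in $\mathbb D$, and it is uniformly bounded there by the maximum principle. For any $g\in H$, apply the hypothesis to $x_j=\mathfrak b_j(\zeta_0)^{-1}\langle g,\Pi_j\cdot\rangle$. It follows that $\zeta_0-\mathcal H$ is onto. This is impossible, since $\zeta_0-\mathcal H$ has index zero and a nonzero kernel. ∎
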